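\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The phase transition of the conclave process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the conclave process, $n$ cardinals vote repeatedly, and a candidate attracts votes in proportion to the $\alpha$-th power of his previous tally. For fixed $\alpha$, the time $\Tc$ to unanimity is known to be of order $\log\log n$, of order $n$, or at least exponential, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. We describe the whole transition between these phases, with a limit law in each regime. Let $\alpha\to1$ at an arbitrary speed and put $\gamma=n(\alpha-1)$. If $\gamma\to+\infty$, then
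\[
\Tc\log\alpha-2\log\log\gamma
\]
converges to the Gumbel law. If $\gamma$ converges, then $\Tc/n$ converges in law to the fixation time of a diffusion. If $\gamma\to-\infty$, then $\Tc$ is asymptotically exponential on the scale $n4^{(1+o(1))|\gamma|}$. In the first regime we also show that the vote shares pass through the Poisson--Dirichlet laws, that a two-thirds majority takes half as long as unanimity, and that the winner becomes predictable at round $(1+o(1))\log 2/\log\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A conclave elects a pope by repeated ballots. The electors hear the result of each ballot before casting the next, and support drifts towards those who are doing well. Benjamini, Cai, Chen, Gong and Li \cite{BCCGL} proposed the following model, in which a single exponent measures the strength of this drift.

\begin{definition}
The \emph{conclave process} of size $n$ and exponent $\alpha>0$ is the Markov chain $X(t)=(X_1(t),\ldots,X_n(t))$ with $X(0)=(1,\ldots,1)$ such that, given $X(t)$, the vector $X(t+1)$ is multinomial with $n$ trials and means
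\[
\lambda_i(t)=\frac{nX_i(t)^\alpha}{\sum_jX_j(t)^\alpha}\,.
\]
The \emph{absorption time} $\Tc$ is the first round in which one candidate, the \emph{winner} $\mathcal W$, has all the votes. We write $\Tc_{2/3}$ for the first round in which a candidate has at least $2n/3$ votes, and $\mathfrak L_t$ for the set of candidates with the most votes in round $t$.
\end{definition}

For $\alpha=1$ this is the neutral Wright--Fisher model, and $\Tc$ is of order $n$. The main discovery of \cite{BCCGL} is that $\Tc$ is of order $\log\log n$ for every fixed $\alpha>1$, and at least exponential in $n$ for every fixed $\alpha<1$. This raises the question of how the transition takes place. How much reinforcement does an electorate of size $n$ need before it notices any, and how does $\Tc$ pass from one scale to the next? We answer this for all sequences $\alpha_n\to1$.

\subsection{Main results}

Throughout, $\alpha=\alpha_n\to1$ and $\gamma_n=n(\alpha_n-1)$. We assume nothing about the speed of convergence.

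We first describe the limit in the critical window. For $\gamma\in\mathbb R$, consider the diffusion on a finite-dimensional simplex with generator
\begin{equation}\label{eq-generator}
\frac12\sum_{i,j}p_i(\mathbf 1_{i=j}-p_j)\partial_i\partial_j+\gamma\sum_ip_i\Big(\log p_i-\sum_jp_j\log p_j\Big)\partial_i\,.
\end{equation}
Start it from the block frequencies of Kingman's coalescent at time $\delta>0$, and let $\mathfrak T_{\gamma,\delta}$ be the time at which it reaches a vertex.

\begin{theorem}\label{thm-time}
\begin{enumerate}
\item[(1)] If $\gamma_n\to+\infty$, then for every $x\in\mathbb R$,
\[
\lim_{n\to\infty}\Pb\big(\Tc\log\alpha_n-2\log\log\gamma_n\le x\big)=\exp(-e^{-x})\,.
\]
\item[(2)] If $\gamma_n\to\gamma\in\mathbb R$, then $\Tc/n$ converges in law to a variable $\mathfrak T_\gamma$ with values in $(0,\infty)$. It is the limit in law of $\mathfrak T_{\gamma,\delta}$ as $\delta\downarrow0$.
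\item[(3)] If $\gamma_n\to-\infty$, there are numbers $m_n=n\,4^{(1+o(1))|\gamma_n|}$ such that $\Tc/m_n$ converges in law to an exponential variable of mean one.
\end{enumerate}
\end{theorem}

Every sequence $\alpha_n\to1$ has a subsequence of one of these three kinds. The critical window therefore has width exactly $1/n$. For example, if $0<a<1$, then $\Tc\sim2n^a\log\log n$ for $\alpha=1+n^{-a}$, and $\log\Tc\sim n^{1-a}\log4$ for $\alpha=1-n^{-a}$.

Our next result describes how a majority forms above the window. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate one Poisson process on $(0,\infty)$.

\begin{theorem}\label{thm-shares}
Suppose that $\gamma_n\to+\infty$. If $\alpha_n^{t_n}/\log\gamma_n\to\beta\in(1,\infty)$, then the ranked vote shares in round $t_n$ converge in law to the Poisson--Dirichlet sequence $(\Gamma_j^{-\beta}/\sum_k\Gamma_k^{-\beta})_{j\ge1}$. Jointly with this,
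\[
\Big(\frac{\alpha_n^{\Tc_{2/3}}}{\log\gamma_n},\ \frac{\alpha_n^{\Tc}}{(\log\gamma_n)^2}\Big)\Longrightarrow\Big(\beta_*,\ \frac1{\log(\Gamma_2/\Gamma_1)}\Big)\,,
\]
where $\beta_*>1$ solves $\sum_{j\ge2}(\Gamma_1/\Gamma_j)^{\beta_*}=\frac12$. In particular, $\Tc_{2/3}/\Tc\to\frac12$ in probability.
\end{theorem}

Since $\Gamma_1/\Gamma_2$ is uniform on $(0,1)$, Theorem~\ref{thm-shares} contains Theorem~\ref{thm-time}(1). Our last result shows that the outcome is settled much earlier, while every candidate still has a vanishing share.

\begin{theorem}\label{thm-winner}
Suppose that $\gamma_n\to+\infty$. If $\limsup\alpha_n^{t_n}<2$, then
\[
\max_i\Pb\big(\mathcal W=i\mid X(0),\ldots,X(t_n)\big)\to0\quad\text{in probability.}
\]
If $\liminf\alpha_n^{t_n}>2$, then $\Pb(\mathfrak L_t=\{\mathcal W\}\text{ for all }t\ge t_n)\to1$.
\end{theorem}

\subsection{Open problems}

\underline{The subcritical prefactor.} We identify only the exponential order of $m_n/n$. It would be interesting to find $m_n$ up to a factor $1+o(1)$.

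\underline{Other weight functions.} The model of \cite{BCCGL} allows any increasing weight. Our proofs use the homogeneity of $x^\alpha$, and do not cover weights such as $x\log(1+x)$.

\subsection{Earlier work}

The case $\alpha=1$ goes back to Kingman \cite{Kin}; see also \cite{DS}. The closest work is \cite{BCCGL}. For fixed $\alpha\in(1,2]$ it proves that $\Tc\sim2\log\log n/\log\alpha$, and it finds the thresholds $\alpha^k=2$ for the identity of the winner. We take from it the principle that the ratio of two large tallies is raised to the power $\alpha$ in each round. Its analysis of the initial phase is an induction over a bounded number of rounds. Here that phase lasts about $1/(\alpha-1)$ rounds, which can be nearly $n$, so a different method is needed.

Exponents near one have been considered for two-opinion nonlinear voter models, rigorously on the torus in \cite{ASD}, and through the deterministic rate equation and simulations in \cite{RVSG}. Our comparison with the neutral model is the majorization coupling that Berenbrink et al.\ \cite{BCE} derived from a theorem of Rinott \cite{Rin}. The limit in Theorem~\ref{thm-shares} is the one known from the random energy model \cite{Der,Rue}. That independent perturbations produce exponential intensities at the edge of a particle system is a theme of \cite{RA}. The last step in the proof of Theorem~\ref{thm-time}(3) follows the pathwise approach to metastability \cite{CGOV}.

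\subsection{Notation}

We put $\eps=|\alpha-1|$ and $N=n\eps$. When $N\to\infty$ we also put
\[
L=\log N,\qquad \ell=\log L,\qquad \rho=\eps\ell\,.
\]
The filtration is $(\Fc_t)$, and $R_t=\#\{i:X_i(t)>0\}$. We write $\mathsf B(\lambda)$ for $\mathsf{Bin}(n,\lambda/n)$. The constants $c,C$ do not depend on $n$ and may change from line to line. An event holds w.h.p.\ if its probability tends to one. When an estimate of a conditional mean relies on bounds that hold w.h.p., we apply it to the process killed when these bounds first fail.

\section{Proof strategies}

\subsection{Above the window}

Let $\alpha=1+\eps$, and write the partition function $\sum_iX_i(t)^\alpha$ as $nK_t^\eps$. Then
\begin{equation}\label{eq-lambda}
\lambda_i(t)=X_i(t)^\alpha K_t^{-\eps}\,,
\end{equation}
so tallies above $K_t$ tend to grow and those below it tend to shrink. After order $1/\eps$ rounds only about $N$ candidates remain. Thus $N$ replaces $n$ as the effective size. It may diverge arbitrarily slowly, so we cannot afford union bounds over candidates or rounds that lose a power of $n$.

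The candidates interact through $K_t$, and we first show that $K_t$ is essentially deterministic for order $1/\eps$ rounds. The \emph{score} $\alpha^{-t}\log X_i(t)$, suitably centred, then changes only through sampling noise. A large deviation analysis shows that, at an early time $\tau$, about $e^{Ld}$ candidates have scores within a small distance $d$ of the top.

This is far too coarse to resolve the gap between the first two candidates, which is of order $1/L$. To reach that scale we represent the noise after time $\tau$ by independent Gaussian variables. A Cameron--Martin shift then shows that raising a top score by $u/L$ costs a factor $e^{-u}$. Hence the top scores form a Poisson process, and the first gap is $E/L$ with $E$ exponential.

From then on the ratio of the two largest tallies is about $\exp(\alpha^tE/L)$. A majority forms when $\alpha^t$ is of order $L$. The runner-up disappears when the ratio reaches $N$, that is, when $\alpha^t\approx L^2/E$. Finally, the noise remaining after round $t$ has variance $L^{-\alpha^t+o(1)}$, which falls below the squared gap when $\alpha^t$ passes $2$.

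\subsection{Inside and below the window}

Inside the window, the first $\delta n$ rounds are close in total variation to the neutral model, and afterwards boundedly many candidates remain. Below the window, eliminating a candidate of share $a\le\frac12$ costs at most about $e^{2N\mathcal H(a)}$ attempts, where $\mathcal H$ is the binary entropy. Among three or more candidates one has share at most $\frac13$. The final duel, which costs $e^{2N\mathcal H(1/2)}=4^N$, therefore dominates.

\section{Preliminary lemmas}

\subsection{Binomial variables and changes of measure}

By \cite[Corollary 1]{Ahle},
\begin{equation}\label{eq-moment}
\Eb[B^q]^{1/q}\le\lambda+q/2\qquad\text{for }B\sim\mathsf B(\lambda)\text{ and real }q\ge1\,.
\end{equation}
Let $I(m|\lambda)=m\log(m/\lambda)-m+\lambda$. This function is homogeneous of degree one, and $(\sqrt m-\sqrt\lambda)^2\le I(m|\lambda)\le(m-\lambda)^2/\lambda$. The relative entropy of $\mathsf B(m)$ with respect to $\mathsf B(\lambda)$ is $I(m|\lambda)+I(n-m|n-\lambda)$, which is $(1+o(1))I(m|\lambda)$ if $m,\lambda=o(n)$. We will use the standard inequality
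\begin{equation}\label{eq-entropy}
\log\Pb(A)\ge-\frac{\mathrm{KL}(\Qb\|\Pb)+\log2}{\Qb(A)}\,.
\end{equation}

\begin{lemma}\label{lem-quantile}
There is a function $h_0$, analytic near $(0,0)$, with the following property. Let $B\sim\mathsf{Bin}(n',p)$ be the quantile transform of a standard Gaussian $Z$, and put $\mu=n'p$ and $z=Z/(2\sqrt\mu)$. If $p$, $|z|$ and $1/\mu$ are small enough, then
\[
\sqrt B=\sqrt\mu\,\big(1+z\sqrt{1-p}+z^2h_0(z,p)\big)+O(\mu^{-1/2})\,.
\]
\end{lemma}
\begin{proof}
Let $D(x,p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$ and $\varsigma(k)=\operatorname{sgn}(k-\mu)\sqrt{2n'D(k/n',p)}$. The Alfers--Dinges inequalities, in the form proved in \cite{ZS}, state that
\[
\Pb(Z\le\varsigma(k))\le\Pb(B\le k)\le\Pb(Z\le\varsigma(k+1))\qquad(1\le k\le n'-2)\,.
\]
Hence $|B-\mu x^2|\le1$, where $x$ solves $\operatorname{sgn}(x-1)\sqrt{D(px^2,p)/(2p)}=z$. The left side is analytic in $(x,p)$ near $(1,0)$, and its $x$-derivative at $x=1$ is $(1-p)^{-1/2}$. The implicit function theorem gives the claim.
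\end{proof}

\subsection{Comparison lemmas}

Let $X^\circ$ denote the neutral process, that is, the one with $\alpha=1$.

\begin{lemma}\label{lem-major}
For $\alpha\ge1$ and any common initial state, there is a coupling in which $X(t)$ majorizes $X^\circ(t)$ for every $t$.
\end{lemma}
\begin{proof}
The vector $\lambda(t)$ majorizes $X(t)$, because $\lambda_i/X_i$ increases with $X_i$. If one probability vector majorizes another, the corresponding multinomial vectors can be coupled so that the same holds for them \cite[Lemma 1]{BCE}. Now use induction on $t$.
\end{proof}

Multinomial vectors are negatively associated \cite{JP}. In particular, $\Eb\prod_if_i(X_i)\le\prod_i\Eb f_i(X_i)$ if the $f_i\ge0$ are all nondecreasing or all nonincreasing.

\begin{lemma}\label{lem-many}
Let $Y_{t+1}\sim\mathsf B(\phi_t(Y_t))$ be a Markov chain with deterministic nondecreasing $\phi_t$. Fix $t_0<t_1$ and $z$, and put
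\[
\Xi=\#\{i:X_i(t_1)\ge z\},\qquad\mu=\sum_i\Pb\big(Y_{t_1}\ge z\mid Y_{t_0}=X_i(t_0)\big)\,.
\]
Let $\mathcal E$ be the event that $\lambda_i(t)\ge\phi_t(X_i(t))$ for all $i$ and $t_0\le t<t_1$. Then $\Pb(\Xi\le\mu/2,\ \mathcal E\mid\Fc_{t_0})\le(2/e)^{\mu/2}$.
\end{lemma}
\begin{proof}
The function $u_t(x)=\Pb(Y_{t_1}\ge z\mid Y_t=x)$ is nondecreasing. By negative association, $\prod_i(1-\frac12u_t(X_i(t)))$, killed when an inequality in $\mathcal E$ fails, is a supermartingale. Thus $\Eb[2^{-\Xi}\mathbf 1_{\mathcal E}\mid\Fc_{t_0}]\le e^{-\mu/2}$.
\end{proof}

\begin{lemma}\label{lem-neutral}
Put $r_t=3/n+5/(t+1)$. In the neutral process, a set of candidates with $S$ votes in total survives $t$ rounds with probability at most $Sr_t$. Consequently $\Eb R_t\le nr_t$. Moreover, $\Eb2^{R_t}\le e^{nr_t}$.
\end{lemma}
\begin{proof}
Each voter copies a uniform voter of the preceding round. Let $a_t$ be the expected number of voters of round $0$ with descendants in round $t$. Tracing lineages backwards and using Jensen's inequality, we get $a_{t+1}\le n(1-(1-1/n)^{a_t})$. This is at most $a_t-2a_t^2/(9n)$ if $a_t\ge3$. So $1/a_{t+1}\ge1/a_t+2/(9n)$ until $a_t<3$, and $a_t\le nr_t$. By symmetry a given voter has descendants with probability $a_t/n$. The last claim follows as in Lemma~\ref{lem-many}, with $z=1$ and the supermartingale $\prod_i(1+u_t(X_i(t)))$.
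\end{proof}

\subsection{The partition function above the window}\label{sec-partition}

From here to the end of Section~\ref{sec-extremal} we assume that $\alpha=1+\eps$ and $N\to\infty$. Let $T_0$ be the first integer with $\alpha^{T_0}\ge10$, so that $T_0+1\le3/\eps$. The number $K_t$ is the power mean of order $\eps$ of the tallies, with weights $X_i(t)/n$. Comparing with the orders $-1$ and $2$ gives
\begin{equation}\label{eq-power-mean}
n/R_t\le K_t\le\Big(\frac1n\sum_iX_i(t)^3\Big)^{1/2}\le\max_iX_i(t)\,.
\end{equation}

\begin{lemma}\label{lem-apriori}
For each deterministic $s\le T_0$, w.h.p.\ $\eps X_i(t)\le CL^{\alpha^s}$ for all $i$ and $t\le s$. Moreover, w.h.p.\ for all $t\le T_0$,
\begin{equation}\label{eq-good}
R_t\le\frac{30n}{t+1},\qquad\sum_i(\eps X_i(t))^3\le\ell^2N,\qquad\max_i\eps X_i(t)\le L^{11},
\end{equation}
and hence $(t+1)/30\le K_t\le\ell/\eps$.
\end{lemma}
\begin{proof}
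Since $T_0=o(n)$, Lemmas~\ref{lem-major} and \ref{lem-neutral} give $\Pb(R_t\ge15n/(t+1))\le e^{-4n/(t+1)}$. Apply this when $t+1$ is a power of two. As $R_t$ is nonincreasing, the first bound in \eqref{eq-good} fails for some $t\le T_0$ with probability at most $e^{-N}$.

Let $\mathcal R_t$ be the event that this bound holds at all times before $t$. Put
\[
m_t(q)^q=\frac1N\Eb\Big[\mathbf 1_{\mathcal R_t}\sum_i(\eps X_i(t))^q\Big],\qquad v_t=\frac{30}{\eps(t+1)}\ge1\,.
\]
By \eqref{eq-lambda}, \eqref{eq-moment}, \eqref{eq-power-mean} and Minkowski's inequality,
\[
m_{t+1}(q)\le v_t^\eps\,m_t(\alpha q)^\alpha+\tfrac12\eps q\,v_t^{1/q}\,.
\]
For $q\ge2$, the numbers $M_t=(1\vee m_t(q\alpha^{s-t}))^{\alpha^{-t}}$ therefore satisfy $M_0=1$ and $M_{t+1}\le v_t^\eps M_t+6\eps q\sqrt{v_t}$ for $t<s$. Since $\eps\sum_{t\le T_0}\sqrt{v_t}\le C$, we obtain $M_s\le Cq$. Thus, for $2\le q\le L$,
\[
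\Eb\sum_i(\eps X_i(s))^q\le N(Cq)^{q\alpha^s}+N^qe^{-N}\le2N(Cq)^{q\alpha^s}\,.
\]
The process $\sum_iX_i(t)^q$ is a submartingale, since $\lambda(t)$ majorizes $X(t)$. Doob's inequality with $q=L$ and $q=3$ finishes the proof.
\end{proof}

The next lemma shows that $K_t$ is essentially deterministic.

\begin{lemma}\label{lem-concentration}
There are deterministic $k_t\in[(t+1)/30,\ell/\eps]$, with $k_0=1$, such that $\Delta_t=\log(K_t/k_t)$ satisfies $\eps\sum_{t\le T_0}\Delta_t^2\le N^{-1/2}$ w.h.p.
\end{lemma}
\begin{proof}
Put $\bar x=L^{11}/\eps$, $\chi(x)=((\eps x)^\eps-1)/\eps$ and $f(x)=(x\wedge\bar x)\chi(x\wedge\bar x)$. Let $Y_0=1$ and
\[
Y_{t+1}\sim\mathsf B\big(n\wedge Y_t(Y_t\wedge\bar x)^\eps k_t^{-\eps}\big)\,.
\]
Recursively, let $k_s$ be the point of $[(s+1)/30,\ell/\eps]$ at which $\chi$ is closest to $\Eb f(Y_s)$. If \eqref{eq-good} holds at time $s$, then $\frac1n\sum_if(X_i(s))=\chi(K_s)$. Since $x\chi'(x)\ge\frac12$ for $x\ge\frac1{30}$, in that case
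\begin{equation}\label{eq-Delta}
|\Delta_s|\le2\Big|\frac1n\sum_if(X_i(s))-\Eb f(Y_s)\Big|\,.
\end{equation}

Write $f=f_1-f_2$, where $f_2(x)=-\min_{[0,x]}f$. Both $f_j$ are nonnegative and nondecreasing, and $(\eps f_j(x))^2\le C(\eps x+(\eps x)^3)$ for $x\le\bar x$. Fix $s$ and $j$, and let $u_t(x)=\Eb[f_j(Y_s)\mid Y_t=x]$. This function is nondecreasing. By Jensen's inequality and $\prod_{t\le T_0}(\bar x/k_t)^\eps\le L^C$,
\begin{equation}\label{eq-u}
u_t(x)\le L^C/\eps,\qquad u_t(x)^2\le L^Cx/\eps\,.
\end{equation}

Put $D_t=\eps\sum_{r\le t}\Delta_r^2$, and let $\sigma$ be the first time at which \eqref{eq-good} fails or $D_t>N^{-1/2}$. Let $d_{i,t}$ and $v_{i,t}$ be the conditional mean and variance of the increment of $U_{i,t}=u_t(X_i(t))$ from $t$ to $t+1$. For $t<\sigma$, the $\chi^2$-divergence of the transition law of $Y$ at $X_i(t)$ from $\mathsf B(\lambda_i(t))$ is at most $\exp(C\lambda_i(t)\eps^2\Delta_t^2)-1$. The exponent is at most $L^CN^{-1/2}$, so Cauchy--Schwarz gives
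\begin{equation}\label{eq-drift}
d_{i,t}^2\le C\eps^2\Delta_t^2\lambda_i(t)v_{i,t}\,.
\end{equation}

Let $M$ and $M'$ be the martingale parts of $\sum_iU_{i,t}$ and $\sum_iU_{i,t}^2$ at time $s\wedge\sigma$, and put $\Sigma=\sum_{t<s\wedge\sigma}\sum_iv_{i,t}$. By \eqref{eq-drift}, the drift of $U_{i,t}^2$ is at least
\[
v_{i,t}-2U_{i,t}|d_{i,t}|\ge\tfrac12v_{i,t}-C\eps^2\Delta_t^2\lambda_i(t)U_{i,t}^2\,.
\]
Summing, and using \eqref{eq-u} and the definition of $\sigma$, we get
\begin{equation}\label{eq-energy}
\tfrac12\Sigma\le\sum_iU_{i,s\wedge\sigma}^2-M'+n/\eps\,.
\end{equation}
Hence $\Eb\Sigma\le L^Cn/\eps$. Negative association then yields $\Eb M^2\le L^Cn/\eps$ and $\Eb M'^2\le L^Cn/\eps^3$.

Let $\mathcal A_s$ be the event that $\sigma\ge s$ and \eqref{eq-good} holds at time $s$. On this event \eqref{eq-energy} gives $\Sigma\le C\ell^2n/\eps+2|M'|$. By \eqref{eq-drift} and Cauchy--Schwarz,
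\[
\Big(\frac1n\sum_{t<s}\sum_id_{i,t}\Big)^2\le\frac{C\eps}nD_{s-1}\Sigma\le C\ell^2D_{s-1}+\frac{C\eps|M'|}{n\sqrt N}\,.
\]
We insert these bounds, for $j=1,2$, into \eqref{eq-Delta}. The numbers $e_s=\Eb[\Delta_s^2;\mathcal A_s]$ then satisfy $e_s\le L^C/N+C\ell^2\eps\sum_{t<s}e_t$. Gronwall's inequality gives $e_s\le N^{-1+o(1)}$. If \eqref{eq-good} holds up to $T_0$ but $\sigma\le T_0$, then $\eps\sum_{s\le T_0}\Delta_s^2\mathbf 1_{\mathcal A_s}>N^{-1/2}$. By Markov's inequality this has probability $o(1)$.
\end{proof}

We keep the stopping time $\sigma$ of this proof. W.h.p.\ $\sigma>T_0$, and then $\eps\sum_{t\le T_0}|\Delta_t|\le2N^{-1/4}$.

We call a solution of $z_{t+1}=z_t^\alpha K_t^{-\eps}$ a \emph{flow}. The ratio of two flows is raised to the power $\alpha$ in each round. The last lemma of this section says that a tally cannot overtake a large flow.

\begin{lemma}\label{lem-barrier}
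Let $S_t$ be the total vote of a set of candidates chosen at time $t_0$. Let $z_{t_0}\ge S_{t_0}$ be positive and $\Fc_{t_0}$-measurable, and let $z_{t+1}\ge z_t^\alpha K_t^{-\eps}$ be $\Fc_t$-measurable. If $\eta,v>0$ and $\eta/v\ge\alpha^{t_1}$, then
\[
\Pb\Big(\sum_{t_0<t\le t_1}\frac{\alpha^{-2t}}{z_t}\le v,\ \ S_t>z_te^{\eta\alpha^t}\text{ for some }t\in[t_0,t_1]\ \Big|\ \Fc_{t_0}\Big)\le2e^{-\eta^2/(2v)}\,.
\]
\end{lemma}
\begin{proof}
For $x,b\ge0$ and $q\ge1$ we have $1+(x+b)^q\le(1+b)^q(1+x^q)$. This is clear for $x\ge1$, and follows from convexity for $x<1$. Given $\Fc_t$, the variable $S_{t+1}$ is binomial with mean at most $z_{t+1}(S_t/z_t)^\alpha$. Put $q_t=\alpha^{-t}\eta/v$. By \eqref{eq-moment},
\[
\big(1+(S_t/z_t)^{q_t}\big)\exp\Big(-\sum_{t_0<r\le t}\frac{q_r^2}{2z_r}\Big)
\]
is a supermartingale with initial value at most $2$. Apply the maximal inequality.
\end{proof}

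\section{Proofs of Theorems~\ref{thm-shares} and \ref{thm-winner}}\label{sec-endgame}

Both theorems follow from a description of the top of the ranking in round $T_0$, which we prove in Section~\ref{sec-extremal}. Let $X_{(1)}\ge X_{(2)}\ge\cdots$ be the ranked tallies in that round, and put $d_i=\alpha^{-T_0}\log(X_{(1)}/X_{(i)})$.

\begin{proposition}\label{prop-extremal}
\begin{enumerate}
\item[(1)] W.h.p.\ $\eps X_{(1)}=L^{10+o(1)}$. The finite-dimensional laws of $(Ld_i)_{i\ge1}$ converge to those of $(\log(\Gamma_i/\Gamma_1))_{i\ge1}$.
\item[(2)] For each $\eta>0$, the variables $\sup_{0\le d\le1}e^{-(1+\eta)Ld}\#\{i:d_i\le d\}$ are tight.
\item[(3)] Let $t=t_n$. If $\limsup\alpha^t<2$, then $\Pb(j\in\mathfrak L_{T_0})\to0$ for every $\Fc_t$-measurable index $j$. If $\liminf\alpha^t>2$, then w.h.p.\ $\mathfrak L_r=\mathfrak L_{T_0}$ for all $t\le r\le T_0$.
\end{enumerate}
\end{proposition}

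In this section we condition on $X(T_0)$ and label the candidates by their rank in that round. By passing to subsequences and using Skorokhod's representation, we may treat $X(T_0)$ and $(\Gamma_i)$ as deterministic, with $R_{T_0}\le30N$, $\eps X_1(T_0)=L^{10+o(1)}$ and
\begin{equation}\label{eq-gaps}
Ld_i\to\log(\Gamma_i/\Gamma_1),\qquad\#\{i:d_i\le d\}\le C_\eta e^{(1+\eta)Ld}\quad(0\le d\le1,\ \eta>0)\,.
\end{equation}
Let $T_1$ be the last integer with $\alpha^{T_1}\le L^{5/2}$, and put $H=L^9/\eps$ and $H'=L^{1/2}H$. Let $z$ be the flow with $z_{T_0}=X_1(T_0)$. The flow started from $X_i(T_0)$ is then $z_te^{-\alpha^td_i}$.

\begin{lemma}\label{lem-endgame}
Each of the following holds w.h.p., simultaneously for $T_0\le t\le T_1$.
\begin{enumerate}
\item[(1)] $z_t\ge(1-o(1))z_r$ for all $T_0\le r\le t$.
\item[(2)] For fixed $i$, we have $|\log(X_i(t)/z_t)+\alpha^td_i|\le\alpha^tL^{-3}$, provided that $z_re^{-\alpha^rd_i}\ge2H$ for all $T_0\le r\le t$.
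\item[(3)] $K_t\ge H'/2$ if $\alpha^t\ge L$.
\item[(4)] $X_i(t)\le e^{\alpha^tL^{-3}}\max\{z_te^{-\alpha^t(d_i\wedge1)},H\}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\bar z^i_{T_0}=X_i(T_0)\vee H$ and $\bar z^i_{t+1}=((\bar z^i_t)^\alpha K_t^{-\eps})\vee H$. Apply Lemma~\ref{lem-barrier} with $\eta=L^{-3}$ and $v=L^{-9}$ to each of the at most $30N$ remaining candidates. W.h.p.,
\begin{equation}\label{eq-zbar}
X_i(t)\le e^{\alpha^tL^{-3}}\bar z^i_t\qquad\text{for all }i\text{ and }T_0\le t\le T_1\,.
\end{equation}
As long as $z$ has stayed above $H$, we have $\bar z_t^i\le z_t$. Then $K_t\le e^{\alpha^tL^{-3}}z_t$ by \eqref{eq-power-mean}, and $z_{t+1}\ge e^{-\eps\alpha^tL^{-3}}z_t$. The product of these factors is $1-o(1)$, which proves (1).

For (2), put $x_r=X_i(r+1)/\lambda_i(r)-1$. By \eqref{eq-lambda},
\[
\alpha^{-t}\log(X_i(t)/z_t)+d_i=\sum_{T_0\le r<t}\alpha^{-r-1}\log(1+x_r)\,.
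\]
Stop when $\lambda_i(r)<H$. The $x_r$ are martingale differences with $\Eb\sum_rx_r^2\le T_1/H\le C\ell L^{-9}$, so w.h.p.\ the stopped sum stays within $L^{-3}$ of zero. By induction, no stopping occurs while the flow of candidate $i$ is at least $2H$. This proves (2). In particular, $X_1(t)\sim z_t$ and $z_t\le2n$.

Let $t'$ be the first $t\ge T_0$ with $K_t\ge H'$. Up to this time $z_t/H'\ge(z_{T_0}/H')^{\alpha^{t-T_0}}\ge L^{\alpha^t/25}$, and so $\alpha^{t'}\le25L/\ell$. We claim that w.h.p.\ $K_t\ge H'/2$ on $[t',T_1]$, which implies (3). Write $x=X(t')$, $K=K_{t'}$ and $a_i=(x_i/K)^\eps-1$, and start $X^\circ$ from $x$ at time $t'$. By Lemma~\ref{lem-major} and convexity,
\[
(K_t/K)^\eps\ge1+\frac\alpha n\sum_ia_i\big(X_i^\circ(t)-x_i\big)\,.
\]
We have $|a_i|\le\eps N^\eps|\log(x_i/K)|$. Also $\sum_ix_i\log^2(x_i/K)\le CnL^2$, because $1\le n/K\le N$ and at most $30N$ terms are nonzero. The martingale on the right therefore has variance at most $CT_1n^{-2}\sum_ia_i^2x_i\le\eps^2N^{-1+o(1)}$. W.h.p.\ it stays above $-\eps/2$, which proves the claim.

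Finally, let $h$ be the flow with $h_{T_0}=H'$, so that $h_t\le z_te^{-\alpha^t}$. Up to time $t'$ we have $h_t\ge H'$, and from then on $H^\alpha K_t^{-\eps}\le H$. By induction, $\bar z_t^i\le\max\{z_te^{-\alpha^td_i},h_t,H\}$. Now (4) follows from \eqref{eq-zbar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shares}]
\emph{The vote shares.} Let $\alpha^t/L\to\beta>1$, and fix $d\in(1/\beta,1)$. In every round $r\le t$ with $\alpha^r\ge L/d$, each candidate with $d_i>d$ has at most $2H$ votes, by Lemma~\ref{lem-endgame}(4). By Lemma~\ref{lem-endgame}(3), the mean of their total vote then shrinks by a factor $(4L^{-1/2})^\eps$ per round. There are about $\eps^{-1}\log(\beta d)$ such rounds, so w.h.p.\ this total is $o(n)$ at time $t$.

By \eqref{eq-gaps}, at most $N^{1-c}$ candidates have $d_i\le d$, and $N^{1-c}H=o(n)$. Again by \eqref{eq-gaps}, the sum of $e^{-\alpha^td_i}$ over $i>j$ with $d_i\le d$ tends to zero as $n\to\infty$ and then $j\to\infty$. For fixed $i$, Lemma~\ref{lem-endgame}(1),(2) give $X_i(t)/z_t\to(\Gamma_1/\Gamma_i)^\beta$. Since the tallies sum to $n$, we conclude that
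\begin{equation}\label{eq-PD}
X_i(t)/n\to\Gamma_i^{-\beta}\Big/\sum_k\Gamma_k^{-\beta}\qquad\text{in probability, for each }i\,.
\end{equation}

\emph{The two-thirds majority.} The largest tally is $(1+o(1))z_t$, which is nondecreasing up to a factor $1+o(1)$. For $i=1$, the limit in \eqref{eq-PD} increases continuously and strictly from $0$ to $1$ as $\beta$ runs through $(1,\infty)$. Hence $\alpha^{\Tc_{2/3}}/L\to\beta_*$.

\emph{Unanimity.} It remains to show that $\alpha^{\Tc}d_2/L\to1$. Fix a small $\eta>0$. While $\alpha^t\le L\sqrt\ell$, the flow of candidate $2$ is at least $L^{10-o(1)}/\eps$. Afterwards $z_t\ge n/2$ w.h.p., by \eqref{eq-PD}, so this flow exceeds $2H$ while $\alpha^td_2\le(1-\eta)L$. By Lemma~\ref{lem-endgame}(2), w.h.p.\ $\alpha^{\Tc}d_2\ge(1-\eta)L$.

For the upper bound put $S_t=n-X_1(t)$. If $\beta$ is a large constant and $\alpha^t\sim\beta L$, then \eqref{eq-PD} gives $S_t\le z_te^{-(1-\eta)\alpha^td_2}$ w.h.p. From this time on we apply Lemma~\ref{lem-barrier} to $S$, exactly as in \eqref{eq-zbar}. Since $K_t\ge H$, we get $S_t\le2\max\{z_te^{-(1-\eta)\alpha^td_2},H\}$ up to time $T_1$. Thus $S_t\le2H$ once $(1-\eta)\alpha^td_2\ge L$. In that case
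\[
\Eb[S_{t+1}\mid\Fc_t]\le\frac{nS_t^\alpha}{S_t^\alpha+(n-S_t)^\alpha}\le S_t(2S_t/n)^\eps\le N^{-\eps/2}S_t\,.
\]
After $\lceil\eta/\eps\rceil$ further rounds, $S_t=o(1/\eps)$ w.h.p. By Lemmas~\ref{lem-major} and \ref{lem-neutral}, absorption follows w.h.p.\ within another $\lceil\eta/\eps\rceil$ rounds. Hence $\alpha^{\Tc}d_2\le e^{3\eta}L/(1-\eta)$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-winner}]
We have just seen that $\Tc\le T_1$ w.h.p. Since $d_2\gg L^{-3}$, Lemma~\ref{lem-endgame} shows that w.h.p.\ candidate $1$ is the unique leader throughout $[T_0,T_1]$, and so is the winner. Now apply Proposition~\ref{prop-extremal}(3), where for the first assertion $j$ is the index maximizing $\Pb(\mathcal W=j\mid\Fc_{t_n})$.
\end{proof}

\section{Proof of Proposition~\ref{prop-extremal}}\label{sec-extremal}

Put $\psi_t(x)=x^\alpha k_t^{-\eps}$. We will choose a deterministic time $\tau$ and level $y$ with
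\begin{equation}\label{eq-tau-y}
1/\ell\le\eps\tau\to0,\qquad\eps y=L^{1+o(1)}\,.
\end{equation}
Let $y_\tau=y$ and $y_{t+1}=\psi_t(y_t)$. For $\tau\le t\le T_0$ we have $|\log(\eps k_t)|\le\log(30\ell)$, so uniformly in this range
\begin{equation}\label{eq-yt}
\eps y_t=L^{\alpha^t+o(1)},\qquad e^{\rho/2}\le y_{t+1}/y_t\le e^{11\rho}\,.
\end{equation}
Define the scores, their counting function at time $\tau$, and the remaining variance by
\[
w_i(t)=\alpha^{-t}\log\frac{X_i(t)}{y_t},\qquad\mathcal N(d)=\#\{i:w_i(\tau)\ge-d\},\qquad V=\sum_{\tau<t\le T_0}\frac{\alpha^{-2t}}{y_t}\,.
\]
Finally, put $\nu=LV$.

\begin{lemma}\label{lem-early}
We can choose $\tau$ and $y$ satisfying \eqref{eq-tau-y} so that $\nu\to0$, $\nu=L^{-o(1)}$, and w.h.p.
\[
\mathcal N(-\nu^2)=0,\qquad\mathcal N(\nu/2)\ge e^{(1-o(1))L\nu/2},\qquad\mathcal N(d)\le e^{(1+o(1))Ld}\ \text{ uniformly for }\nu^2\le d\le2\,.
\]
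\end{lemma}

We prove the lemma in two cases, and then deduce the proposition.

\subsection{The first rounds when $\eps\le\ell^{-3}$}

Here $\rho\le\ell^{-2}$. Fix $A\ge1$, and let $\tau=\lceil A/\rho\rceil$ and $y=L(e^A-1)/(2\rho)$. By \eqref{eq-yt}, $\nu$ lies between two absolute multiples of $e^{-A}$ for large $n$. We show that, for each fixed $a>0$, w.h.p.
\begin{equation}\label{eq-LD}
\#\{i:X_i(\tau)\ge ay\}=\begin{cases}N^{1-a+o(1)},&a<1,\\0,&a>1.\end{cases}
\end{equation}
By monotonicity, this is uniform on compact subsets of $(0,1)$. We have $1-e^{-d}\le d$, with asymptotic equality as $d\to0$. The lemma therefore follows on letting $A\to\infty$ slowly enough.

\emph{Upper bound.} Since $L^{\alpha^\tau}\le CL$, Lemma~\ref{lem-apriori} shows that w.h.p.\ $\lambda_i(t)\le b_tX_i(t)$ for all $i$ and $t\le\tau$, where $b_t=(CL/(\eps(t+1)))^\eps$. Uniformly for $t\le\tau$, we have $\prod_{r<t}b_r=e^{\rho t+o(1)}$. Define $\theta_0=\rho\ell$ and $1/\theta_{t+1}=b_t/\theta_t+\frac12$. Solving this recursion gives $\theta_\tau y\sim L$.

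The inequality $1/(e^\theta-1)\ge1/\theta-\frac12$ gives $b_t(e^{\theta_{t+1}}-1)\le\theta_t$. So the killed process $e^{\theta_tX_i(t)}-1$ is a supermartingale, and the count in \eqref{eq-LD} for the killed process has mean at most
\[
\frac{n(e^{\theta_0}-1)}{e^{a\theta_\tau y}-1}=N^{1-a+o(1)}\,.
\]

\emph{Lower bound.} Put $t_0=\lceil1/(\rho\ell)\rceil\ge\ell$ and $x_0=\lceil t_0/60\rceil$. By \eqref{eq-good}, the candidates with fewer than $x_0$ votes at time $t_0$ hold at most $n/2$ votes. Hence at least $N/(2L^{11})$ candidates have $x_0$ votes or more. We apply Lemma~\ref{lem-many} with $\phi(x)=n\wedge x(\eps x/\ell)^\eps$. It suffices to show that the chain $Y$ started from $x_0$ exceeds $(1-o(1))ay$ after $\tau-t_0$ steps with probability at least $N^{-a-o(1)}$. Define
\[
x_j=x_0+\frac{2aL}{(1-e^{-A})\rho}\sinh^2(\rho j/2),\qquad\text{so that }x_{\tau-t_0}\sim ay\,.
\]
Under $\Qb$, let $Y_{j+1}\sim\mathsf B(Y_jx_{j+1}/x_j)$ until $|Y_j/x_j-1|>\ell^{-1/4}$, and use the original transitions afterwards. The stopped ratio $Y_j/x_j$ is a martingale of variance at most $2\sum_j1/x_j\le C/\ell$. So stopping has $\Qb$-probability $o(1)$.

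Before stopping, step $j$ contributes $(1+o(1))x_{j+1}(u_j-1+e^{-u_j})$ to the relative entropy, where
\[
u_j=\log(x_{j+1}/x_j)-\eps\log(\eps Y_j/\ell)=\log(x_{j+1}/x_j)+O(\rho)\,.
\]
For $j=0$ the contribution is $O(1+L\rho\ell)=o(L)$. For $j\ge1$ it is at most $C(x_{j+1}-x_j)^2/x_j+C\rho^2x_j\le CL\rho$. If $s=\rho j$ is bounded away from zero, then $u_j=\rho(\coth(s/2)-1+o(1))$, and the contribution is $(1+o(1))aL\rho e^{-s}/(1-e^{-A})$. The total is thus at most $(a+o(1))L$, and \eqref{eq-entropy} gives the required bound.

\subsection{The first rounds when $\eps>\ell^{-3}$}

Take $\tau=1+\lceil1/(\eps\sqrt\ell)\rceil\le\ell^3$. The \emph{cost} of a path of positive integers $x_0=1,x_1,\ldots,x_\tau$ is $\sum_{t<\tau}I(x_{t+1}|\psi_t(x_t))$. Let $J(z)$ be the least cost of a path with $x_\tau\ge z$, and let $y$ be the largest integer with $J(y)\le L$.

A path of cost $O(L)$ satisfies $x_1=O(L/\ell)$ and $\sqrt{x_{t+1}}\le30^\eps x_t^{\alpha/2}+C\sqrt L$. All its entries are therefore at most $L^{1+o(1)}$. On the other hand, the path with $x_1=\lfloor L/\ell\rfloor$ and $x_{t+1}=\lceil\psi_t(x_t)\rceil$ has cost at most $L$, and
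\[
\log(\eps x_\tau/\ell)\ge\alpha^{\tau-1}\log(\eps x_1/\ell)\ge(1+\ell^{-1/2})(\ell-6\log\ell)\ge\ell\,.
\]
Thus $L\le\eps y\le L^{1+o(1)}$. By \eqref{eq-yt}, we have $\nu\le2L/(y\rho)\le2/\ell$ and $\nu\ge L/(2y_{\tau+1})=L^{-o(1)}$.

We find $J$ by scaling. Given a path of cost $O(L)$ and $|d|\le4$, multiply $x_t$ by $e^{d\alpha^{t-\tau}}$ for each $t\ge1$. By homogeneity, the term $t\ge1$ of the cost is multiplied by $e^{d\alpha^{t+1-\tau}}=e^{d(1+o(1))}$. The same holds for the term $t=0$, up to an error $O(|d|L/\ell)$. Rounding the new entries up raises the cost by at most $L^{o(1)}$, since $\partial_\lambda I\le1$, $\partial_mI\le C\ell$ and $\psi_t'\le L^{o(1)}$. Hence
\[
J(e^dz)\le e^dJ(z)+o(|d|L)+L^{o(1)}\qquad\text{whenever }J(z)=O(L)\,.
\]
We use this to pass from $y$ to $e^dy$, and from $e^dy$ to $y+1$. Since $J(y)\le L<J(y+1)$, we get
\begin{equation}\label{eq-J}
J(e^dy)=L\big(e^d+o(|d|)\big)\qquad\text{uniformly for }\nu^2\le|d|\le3\,.
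\end{equation}

Before time $\sigma$ all tallies are at most $L^{12}$, and $\eps|\Delta_t|\le N^{-1/4}$. By Stirling's formula, a step from $x$ to $x'\le L^{12}$ then has conditional probability $\exp(-I(x'|\psi_t(x))+O(\ell))$. There are at most $L^{12\tau}$ paths, and $\log n=L+O(\log\ell)$. Markov's inequality and a union bound over the integers $z\le L^{12}$ show that w.h.p., for all $z\ge1$,
\[
\#\{i:X_i(\tau)\ge z\}\le\exp\big(L-J(z)+O(\ell^4)\big)\,.
\]
For $z=ye^{-\alpha^\tau\nu/2}$, apply Lemma~\ref{lem-many} with $\phi_t=n\wedge e^{-N^{-1/4}}\psi_t$, keeping only an optimal path. This gives the matching lower bound. Together with \eqref{eq-J}, these bounds complete the proof of Lemma~\ref{lem-early}.

\subsection{Gaussian representation of the later rounds}

We fix a state at time $\tau$ that satisfies Lemma~\ref{lem-early} and \eqref{eq-good}. In particular, $R_\tau\le30N\ell$.

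We first discard the candidates with low scores. Apply Lemma~\ref{lem-barrier} to the flow started from $X_i(\tau)\vee ye^{-2\alpha^\tau}$, with $v=CV$ and $\eta=\nu^{0.45}/2$. On $\{\sigma>T_0\}$ this flow equals $y_t\exp(\alpha^t(w_i(\tau)\vee(-2))+O(N^{-1/4}))$. The failure probability for each candidate is at most $2e^{-cL\nu^{-0.1}}$. Hence w.h.p.
\begin{equation}\label{eq-rough}
w_i(t)\le\big(w_i(\tau)\vee(-2)\big)+\nu^{0.45}\qquad\text{for all }i\text{ and }\tau\le t\le T_0\,.
\end{equation}
Put $\kappa=\nu^{0.4}$ and $\mathcal I=\{i:w_i(\tau)\ge-\kappa\}$. Then $|\mathcal I|\le e^{2L\kappa}=N^{o(1)}$, and the scores outside $\mathcal I$ stay below $-\kappa/2$.

For $i\in\mathcal I$ and $\tau\le t<T_0$, let $\xi_{i,t}$ be independent centred Gaussians of variance $1/(4y_{t+1})$. We generate round $t+1$ as follows. The tallies in $\mathcal I$ are sampled one after another from their conditional binomial laws, as quantile transforms of the $\xi_{i,t}$. The other tallies are sampled afterwards.

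Call a sequence $(\xi_t)$ \emph{tame} if its partial sums are at most $\nu^{0.65}$ in absolute value and $\sum_t\xi_t^2\le\nu^{1.3}$. The total variance is $O(V)$, so $(\xi_{i,t})_t$ fails to be tame with probability at most $e^{-cL\nu^{0.3}}$. The same is true after a deterministic shift of $\ell^1$-norm $O(\nu)$. This probability is $o(1)$ even when multiplied by $|\mathcal I|e^{CL\nu}$, so below we consider only tame sequences.

With $h_0$ from Lemma~\ref{lem-quantile}, put $h(s,\xi)=s^{-\alpha}h_0(\xi s^{-\alpha},0)$. Consider the recursion
\begin{equation}\label{eq-recursion}
s(t+1)=s(t)^\alpha+\xi_t+\xi_t^2h(s(t),\xi_t)+e_t,\qquad w(t)=2\alpha^{-t}\log s(t)\,.
\end{equation}

\begin{lemma}\label{lem-stability}
Let $w$ and $w'$ come from \eqref{eq-recursion} with the same initial value $s(\tau)=1+O(\kappa)$, and with inputs $(\xi,0)$ and $(\xi',e)$. Suppose that $\xi,\xi'$ are tame and that the partial sums of $e$ are $o(\kappa)$. Put $\delta=\max_t|\sum_{r<t}(\xi'_r-\xi_r+e_r)|$. Then, for $\tau\le t\le T_0$,
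\[
w'(t)-w(t)=2\sum_{\tau\le r<t}\alpha^{-r-1}(\xi_r'-\xi_r+e_r)+O\Big(\kappa\delta+\sum_r(|\xi_r|+|\xi'_r|)\,|\xi_r'-\xi_r|\Big)\,.
\]
\end{lemma}
\begin{proof}
While both solutions are $1+O(\kappa)$, we have $s'^\alpha-s^\alpha=\alpha(1+O(\eps\kappa))(s'-s)$. The terms involving $h$ differ by $O(\xi_r^2|s'-s|+(|\xi_r|+|\xi_r'|)|\xi_r'-\xi_r|)$. Summing over $r$ gives the stated formula for $2\alpha^{-t}(s'(t)-s(t))$, with $\max_{r<t}|s'(r)-s(r)|$ in place of $\delta$. By summation by parts the main term is $O(\delta)$, and since $\kappa\to0$ the maximum can be absorbed. Comparing each solution with the noiseless one shows, by induction on $t$, that both remain $1+O(\kappa)$. Finally, $\log s'-\log s=(1+O(\kappa))(s'-s)$.
\end{proof}

Let $\tilde w_i(t)$ come from \eqref{eq-recursion} with input $(\xi_i,0)$ and $\tilde w_i(\tau)=w_i(\tau)$. Given $\Fc_\tau$, these processes are independent.

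\begin{lemma}\label{lem-coupling}
W.h.p., $w_i(t)=\tilde w_i(t)+o(1/L)$ uniformly in $i\in\mathcal I$ and $\tau\le t\le T_0$.
\end{lemma}
\begin{proof}
Put $s_i(t)=\sqrt{X_i(t)/y_t}$. Stop at $\sigma$, or when some $s_i$ with $i\in\mathcal I$ leaves $[\frac12,2]$. Until then $\sum_{j\in\mathcal I}\lambda_j(t)\le nN^{-1+o(1)}$. Let $\sum'$ denote a sum over the candidates sampled before $i$. The conditional law of $X_i(t+1)$ has success probability $p$ and mean $\lambda_i(t)(1+\zeta)$, where
\[
p=\frac{\lambda_i(t)}{n-\sum'\lambda_j(t)}\le N^{-1+o(1)},\qquad\zeta=-\frac{\sum'(X_j(t+1)-\lambda_j(t))}{n-\sum'\lambda_j(t)}\,.
\]
Given $\Fc_t$, the variable $\zeta$ is centred with variance at most $C/n$. We have $\lambda_i(t)=y_{t+1}s_i(t)^{2\alpha}e^{-\eps\Delta_t}$. So, as long as $\zeta$ is small, Lemma~\ref{lem-quantile} shows that $s_i$ satisfies \eqref{eq-recursion} with noise $\xi_i$ and
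\[
e_t=\tfrac12s_i(t)^\alpha\zeta+(\sqrt{1-p}-1)\xi_{i,t}+O\big(\zeta^2+\eps|\Delta_t|+\xi_{i,t}^2(|\zeta|+p)+1/y_{t+1}\big)\,.
\]
The first two terms are martingale differences of total variance at most $C/N$, and $\Eb\sum_t\zeta^2\le C/N$. With probability $1-O(N^{-1/2})$, their partial sums and $\sum_t\zeta^2$ are at most $N^{-1/4}$. This allows a union bound over $\mathcal I$. The partial sums of $e$ are then $O(N^{-1/8}+V)=o(1/L)$. Lemma~\ref{lem-stability} gives the claim, and shows that no $s_i$ leaves $[\frac12,2]$.
\end{proof}

\subsection{The extremal process}

\begin{proof}[Proof of Proposition~\ref{prop-extremal}]
Write $\tilde w_i=\tilde w_i(T_0)$, and put
\[
F(x)=\sum_{i\in\mathcal I}\Pb(\tilde w_i\ge x\mid\Fc_\tau),\qquad G_i=2\sum_t\alpha^{-t-1}\xi_{i,t},\qquad\Lambda=L\nu=\nu^2/V\,.
\]
Then $\Lambda\to\infty$, and $G_i$ has the law of a centred Gaussian $G$ of variance $V$. Comparing with the noiseless solution in Lemma~\ref{lem-stability} gives
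\begin{equation}\label{eq-linear}
\tilde w_i=w_i(\tau)+G_i+O(\nu^{1.05})\,.
\end{equation}

\emph{Locating the maximum.} By Lemma~\ref{lem-early}, there is $L'\sim L$ such that $\#\{i\in\mathcal I:w_i(\tau)\ge-d\}\le e^{L'(d+2\nu^2)}$ for all real $d$. Hence, for every $x$ and every Borel set $B$,
\begin{equation}\label{eq-tilt}
\sum_{i\in\mathcal I}\Pb(\tilde w_i\ge x,\ G_i\in B)\le e^{o(\Lambda)}\Eb\big[e^{L'(G-x)};G\in B\big]=e^{\Lambda/2-L'x+o(\Lambda)}\Pb(G+L'V\in B)\,.
\end{equation}
In particular, $F((\frac12+\eta)\nu)\to0$ for fixed $\eta\in(0,1)$. In the other direction, \eqref{eq-linear} and the lower bound on $\mathcal N(\nu/2)$ give
\[
F\big((\tfrac12-\eta)\nu\big)\ge\exp\big(\tfrac12\Lambda(1-(1-\eta)^2-o(1))\big)\to\infty\,.
\]
So $w_*=\inf\{x:F(x)\le1\}$ satisfies $w_*\sim\nu/2$.

Let $\eta_n\to0$ so slowly that $\eta_n^3\Lambda\to\infty$ and all the relative errors above are $o(\eta_n^3)$. By \eqref{eq-tilt}, if $x\ge w_*-\eta_n^3\nu$, then the events $|G_i-\nu|>\eta_n\nu$ contribute at most $\exp(2\eta_n^3\Lambda-\eta_n^2\Lambda/3)=o(1)$ to $F(x)$.

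\emph{The shift.} For $|b|\le2\eta_n^3\nu$, add $b\alpha^{-t-1}/(2Vy_{t+1})$ to $\xi_{i,t}$ for every $t$. This adds $b$ to $G_i$, and by Lemma~\ref{lem-stability} it adds $b(1+O(\kappa))$ to $\tilde w_i$. It multiplies the Gaussian density by $\exp(-bG_i/V-b^2/(2V))$, which is $e^{-(1+o(1))Lb}$ when $|G_i-\nu|\le\eta_n\nu$. Therefore
\begin{equation}\label{eq-ratio}
F(x+b-C\kappa|b|)\ge e^{-(1+o(1))Lb}\big(F(x)-o(1)\big)\qquad\text{for }x\ge w_*-\eta_n^3\nu\,.
\end{equation}
This holds for both signs of $b$. Since $F>1$ to the left of $w_*$ and $F\le1$ to its right, we deduce that
\begin{equation}\label{eq-intensity}
F(w_*+u/L)\to e^{-u}\quad(u\in\mathbb R),\qquad F(w_*-d)\le2e^{(1+o(1))Ld}\quad(d\ge0)\,.
\end{equation}
The second bound comes from \eqref{eq-ratio} for $d\le\eta_n^3\nu$, and from \eqref{eq-tilt} for larger $d$.

\emph{Items (1) and (2).} Each term of $F(w_*+u/L)$ is at most $\Pb(G\ge\nu/3)=o(1)$. By independence and \eqref{eq-intensity}, the points $L(\tilde w_i-w_*)$ converge on $(-\infty,\infty]$ to the Poisson process of intensity $e^{-u}\,du$, whose points are $-\log\Gamma_j$. By Lemma~\ref{lem-coupling} and \eqref{eq-rough}, so do the points $L(w_i(T_0)-w_*)$, $1\le i\le n$. Together with \eqref{eq-yt}, this proves (1).

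For the candidates in $\mathcal I$, item (2) follows from \eqref{eq-intensity} and Markov's inequality at $d=1/L,2/L,\ldots$. By \eqref{eq-rough}, a candidate outside $\mathcal I$ can be within $d\le1$ of the top score only if $d\ge\kappa/2$ and $w_i(\tau)\ge-(1+o(1))d$. Lemma~\ref{lem-early} bounds the number of these.

\emph{Item (3).} By monotonicity we may assume that $t\ge\tau$ and $\alpha^t\le3$. By \eqref{eq-yt},
\[
V_t:=\sum_{t<r\le T_0}\alpha^{-2r}/y_r=L^{-\alpha^t+o(1)}\,.
\]
Suppose that $\limsup\alpha^t<2$. We may assume that $j\in\mathcal I$. Condition on everything before round $t+1$, and on the component of $(\xi_{j,r})_{r\ge t}$ independent of $G'=2\sum_{r\ge t}\alpha^{-r-1}\xi_{j,r}$. By Lemma~\ref{lem-stability}, changing $G'$ by $b$ changes $\tilde w_j$ by $(1+o(1))b$. Since $G'$ has variance $V_t$, for each fixed $u$ we get
\[
\Pb(|\tilde w_j-w_*|\le u/L)\le\frac{Cu}{L\sqrt{V_t}}+o(1)\to0\,.
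\]
The top score is within $O(1/L)$ of $w_*$ in probability, so $\Pb(j\in\mathfrak L_{T_0})\to0$.

Now suppose that $\liminf\alpha^t>2$, so that $L^2V_t\to0$. Apply Lemma~\ref{lem-stability} with the noise switched off from time $t$. It shows that the oscillation of $\tilde w_i$ on $[t,T_0]$ is at most
\[
\Omega_i=C\max_{r\ge t}\Big|\sum_{t\le q\le r}\xi_{i,q}\Big|+C\sum_{q\ge t}\xi_{i,q}^2\,.
\]
This variable is independent of $\tilde w_i(t)$, and $\Pb(\Omega_i>d)\le Ce^{-cd^2/V_t}$ for $d\le1$. Since $\Pb(\Omega_i\le1/L)\ge\frac12$, \eqref{eq-intensity} gives $\sum_i\Pb(\tilde w_i(t)\ge w_*-d)\le Ce^{2Ld}$. For fixed $u,\eta>0$, the expected number of $i$ with $\Omega_i\ge\eta/L$ and $\tilde w_i(t)+\Omega_i\ge w_*-u/L$ is therefore at most
\[
C\,\Eb\big[e^{2u+2L\Omega_i};\ \eta/L\le\Omega_i\le1\big]+o(1)\to0\,.
\]
So every score that comes within $O(1/L)$ of the top during $[t,T_0]$ moves by $o(1/L)$ in that period. By (1), w.h.p.\ the leader does not change.
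\end{proof}

\section{Proof of Theorem~\ref{thm-time}(2)}

The following lemma, valid on both sides of $\alpha=1$, removes the difficulty caused by the unbounded number of candidates.

\begin{lemma}\label{lem-TV}
Suppose that $\eps\log n\le1$ and $0<\delta\le1$. From any initial state, the laws of the first $\lfloor\delta n\rfloor$ rounds of $X$ and $X^\circ$ are within total variation distance $CN\delta^{1/4}$.
\end{lemma}
\begin{proof}
From a state with shares $p_i$ and $R$ candidates, the relative entropy of a neutral step with respect to a step of $X$ is
\[
n\Big(\log\sum_ip_i^\alpha-(\alpha-1)\sum_ip_i\log p_i\Big)\le n\eps^2\sum_ip_i\log^2p_i\le Cn\eps^2\sqrt R\,.
\]
By Lemma~\ref{lem-neutral}, the total is at most $CN^2\sqrt\delta$. Apply Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-time}(2)]
First start from states with at most $k$ candidates, whose shares converge. With time accelerated by $n$, the drift and covariance of the shares converge uniformly to the continuous coefficients of \eqref{eq-generator}, and the fourth moments of a step are $O(n^{-2})$. The drift in \eqref{eq-generator} is the covariance matrix applied to $(\gamma\log p_i)_i$, and $\sum_ip_i\log^2p_i$ is bounded on the simplex. By Girsanov's theorem the martingale problem is well posed, since the neutral one is \cite[Section 8.2]{EK}. The shares therefore converge to the diffusion \cite[Section 4.8]{EK}.

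Let $U$ be the time at which the diffusion reaches a vertex, where it then stays. On a unit time interval, the neutral diffusion has bounded relative entropy with respect to ours. By \eqref{eq-entropy}, $\Pb(U\le1)$ is bounded below uniformly in the starting point, so $U<\infty$.

Weak convergence gives $\limsup\Pb(\Tc\le sn)\le\Pb(U\le s)$. Conversely, with probability at least $\Pb(U\le s)-o(1)$ some share exceeds $1-\eta^2$ in round $\lfloor sn\rfloor$. By Lemmas~\ref{lem-neutral} and \ref{lem-TV}, absorption then follows within $\eta n$ rounds with probability $1-O(\eta^{1/4})$. Hence $\Tc/n$ converges in law to $U$.

Now start from $(1,\ldots,1)$, and run the first $\lfloor\delta n\rfloor$ rounds neutrally. By Lemma~\ref{lem-TV}, this changes the law by $O(\delta^{1/4})$. At the end of these rounds the number of candidates is tight, by Lemma~\ref{lem-neutral}. The ranked shares converge in law to the block frequencies of Kingman's coalescent at time $\delta$; see \cite{Kin} and \cite[Chapter 2]{Pit}. By the first part of the proof, the L\'evy--Prokhorov distance between the laws of $\Tc/n$ and $\mathfrak T_{\gamma,\delta}$ is at most $C\delta^{1/4}+o(1)$. Both families are therefore Cauchy, with a common limit $\mathfrak T_\gamma<\infty$. The coalescent has more than one block at time $\delta$ with probability tending to one as $\delta\downarrow0$, so $\mathfrak T_\gamma>0$.
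\end{proof}

\section{Proof of Theorem~\ref{thm-time}(3)}

In this section $\alpha=1-\eps$ and $N\to\infty$. Put $\mathcal H(p)=-p\log p-(1-p)\log(1-p)$ and $b(p)=p(1-p)\mathcal H'(p)$. With two candidates, the share of one of them follows the chain $p_{t+1}\sim\frac1n\mathsf{Bin}(n,g(p_t))$, which we call the \emph{duel}. Here
\[
g(p)=\frac{p^\alpha}{p^\alpha+(1-p)^\alpha}=p+\eps b(p)+O(\eps^2)\,,
\]
and the expansion holds in $C^1$ on compact subsets of $(0,1)$. Since $x^\alpha$ is subadditive and $g$ is increasing, the share of any candidate in the full process is stochastically dominated by the duel.

\begin{lemma}\label{lem-slow}
For $\frac12<a<1$ and $\eta>0$ there is $\delta>0$ with the following property. If all initial shares are at most $\frac12+\delta$, then w.h.p.\ no share exceeds $a$ during the first $n\exp(2N(\log2-\mathcal H(a)-\eta))$ rounds.
\end{lemma}
\begin{proof}
Let $U=0$ on $[0,\frac12]$ and $U=2(1-\delta)(\log2-\mathcal H)$ on $[\frac12,a]$, continued along its tangent beyond $a$. Then $U$ is nondecreasing and $U'$ is Lipschitz. Let $p'$ be a step of the duel from $p\in[\frac13,a]$, and put $x=p'-g(p)$. We have $U(p')\le U(g(p))+U'(g(p))x+Cx^2$. By Hoeffding's inequality, $\log\Eb e^{CNx^2}=O(\eps)$ for every fixed $C$. H\"older's inequality, with the exponent on the linear term tending to one, gives
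\[
\log\Eb e^{N(U(p')-U(p))}\le\eps N\Big(U'(p)b(p)+\tfrac12U'(p)^2p(1-p)+o(1)\Big)\,.
\]
The main term vanishes for $p\le\frac12$, and equals $-2\delta(1-\delta)p(1-p)\mathcal H'(p)^2$ for $p\ge\frac12$.

Consider $\sum_i(e^{NU(X_i(t)/n)}-1)$ until a share exceeds $a$. A candidate with share in $[\frac12+\delta,a]$ contributes a nonpositive drift. At most three candidates have share in $[\frac13,\frac12+\delta]$, and each contributes at most $\eps e^{NU(1/2+\delta)+o(N)}$. The others contribute at most $ne^{CN-cn}\le\eps$ in total. By optional stopping, a share exceeds $a$ by time $t$ with probability at most
\[
(1+\eps t)\exp\big(-N(U(a)-U(\tfrac12+\delta)-o(1))\big)\,.
\]
Taking $\delta$ small proves the lemma.
\end{proof}

\begin{lemma}\label{lem-eliminate}
Let $0<a\le\frac12$. A candidate with share at most $a$ loses all votes within $2n$ rounds with probability at least $\exp(-2N\mathcal H(a)-o(N))$.
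\end{lemma}
\begin{proof}
It suffices to consider the duel started from $\lfloor an\rfloor/n$. Fix a small $\delta>0$. We define a law $\Qb$ in two stages.

Until $p_t\le\delta$, use the success probability $p-\eps(b(p)+\delta)$. The noise accumulated in $O(1/\eps)$ rounds has variance $O(1/N)$. So, in the time scale $\eps t$, the chain w.h.p.\ stays within $o(1)$ of the solution of $\dot p=-(b(p)+\delta)$; if it does not, we stop tilting. This stage takes $O(1/\eps)=o(n)$ rounds, and its relative entropy is at most
\[
(1+o(1))N\int_\delta^a\frac{(2b+\delta)^2}{2p(1-p)}\,\frac{dp}{b+\delta}\le(2+o(1))N\int_\delta^a\frac{b+\delta}{p(1-p)}\,dp\le N\big(2\mathcal H(a)+C\sqrt\delta\big)\,.
\]

In the second stage, use the success probability $(1-\eps)p$ until $p_t>\frac12$. For $p\le\frac12$ we have $p\le g(p)\le p^{1-\eps}\wedge\frac12$, so a step has relative entropy at most $2np(p^{-\eps}-1+\eps)^2\le Cn\eps^2\sqrt p$. The mean of $p_t$ decays by a factor $1-\eps$ per round, so the total is at most $CN\sqrt\delta$. The chain is dominated by the neutral one. By Lemma~\ref{lem-neutral} and the maximal inequality, with probability at least $1-10\delta$ it dies within $n$ rounds without exceeding $\frac12$. Now apply \eqref{eq-entropy} and let $\delta\to0$.
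\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-time}(3)]
Note that $2\mathcal H(\frac13)<1.28$ and $1.3<\log4$. Put $r=\lceil ne^{1.3N}\rceil$. Let $\mathcal C$ be the set of two-candidate states with $|p-\frac12|\le\delta_n$, where $\delta_n\to0$ slowly enough. We prove three claims.

\emph{(i) W.h.p.\ at most two candidates remain at time $r$.} At time $n$, w.h.p.\ at most $N^6$ candidates remain. This is trivial if $n\le N^6$, and otherwise follows from Lemmas~\ref{lem-neutral} and \ref{lem-TV} with $\delta=N^{-5}$. While three or more remain, one has share at most $\frac13$. By Lemma~\ref{lem-eliminate}, the expected further time needed is at most $2nN^6e^{1.28N}=o(r)$.

\emph{(ii) From any state, w.h.p.\ the duel is absorbed or enters $\mathcal C$ within $r$ rounds.} From $[\frac13,\frac23]$ it follows the equation $\dot p=b(p)$, and w.h.p.\ enters $\mathcal C$ within $n$ rounds. From any other state it is absorbed within $2n$ rounds with probability at least $e^{-1.28N}$. Iterating proves the claim.

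\emph{(iii) Two duels started in $\mathcal C$ can be coupled to meet before absorption w.h.p.} By Lemma~\ref{lem-slow}, w.h.p.\ both stay in $[0.4,0.6]$ for $n$ rounds. On this interval $0\le g'\le1$. Under the monotone coupling, their difference is therefore dominated by a neutral chain started from at most $2\delta_nn$ votes. By Lemma~\ref{lem-neutral}, it vanishes within $n$ rounds w.h.p.

Let $\Phi_n(t)$ be the probability that the duel started from $\lfloor n/2\rfloor/n$ is not absorbed by time $t$. Put $m_n=\min\{t:\Phi_n(t)\le1/e\}$. Lemmas~\ref{lem-slow} and \ref{lem-eliminate} give $m_n=n4^{(1+o(1))N}$, so $r=o(m_n)$. By (iii), the survival function from any state of $\mathcal C$ is $\Phi_n+o(1)$, uniformly in time. By (ii) and the Markov property,
\[
\Phi_n(t+s+r)\le\Phi_n(t)\Phi_n(s)+o(1),\qquad\Phi_n(t+s)\ge\Phi_n(t+r)\Phi_n(s)-o(1)\,.
\]
Every subsequential limit $\Phi$ of $\Phi_n(m_n\,\cdot)$ is thus nonincreasing and multiplicative at continuity points, with $\Phi(1-)\ge1/e\ge\Phi(1+)$. Hence $\Phi(t)=e^{-t}$.

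Finally, by Lemma~\ref{lem-slow} the full process is w.h.p.\ not absorbed by time $2r$. By (i) and (ii) it has then visited $\mathcal C$, and the strong Markov property completes the proof.
\end{proof}

\end{document}
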